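# Separating String Diagrams in Subpolynomial Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equation follows from the axioms of *traced symmetric monoidal categories* exactly when it holds in finite-dimensional vector spaces of characteristic zero. The known proofs refute an underivable equation in a dimension that grows at least linearly with its size, and it is an open problem how much of this dimension is needed. We show that two non-isomorphic string diagrams of size at most $n$ are separated in dimension $(\log n)^{O(\log\log n)}$. There is no restriction on the signature or on the shape of the diagrams. The same bound holds for *compact closed categories* and, with Hilbert spaces, for *dagger compact closed categories*. The proof reduces the problem to polynomial identities of matrices, which we then treat in characteristic two. We do not decide whether a constant dimension suffices.

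## 1 Introduction

*Feedback* connects an output of a process to one of its inputs. Its general laws are the axioms of traced symmetric monoidal categories [9], and its standard linear model is the partial trace. Every expression built from composition, tensor and feedback can therefore be read in two ways: as a *string diagram*, and as a contraction of tensors. Hasegawa, Hofmann and Plotkin [8] proved that, in characteristic zero, the two readings validate the same equations.

This requires spaces of sufficiently large dimension. For example,

$$\operatorname{tr}(AABBAB)=\operatorname{tr}(AABABB)$$

holds for all $2\times 2$ matrices, although the two diagrams differ. How large must the dimension be to expose every false equation of size $n$? Two regimes are understood.

- *Large dimension.* With one basis vector for every wire, a diagram can be written into the tensors that interpret its boxes. This gives a linear upper bound [17].
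- *Linear combinations.* If sums of diagrams are allowed, no fixed dimension $d$ suffices, because the antisymmetrizer on $d+1$ wires vanishes.

For equations between two single diagrams, it is not known whether a fixed dimension suffices [8, 17]. We do not settle this question, but we lower the upper bound from linear to

$$(\log n)^{O(\log\log n)}$$

(Theorem 15). In particular, the necessary dimension grows more slowly than every positive power of $n$. The bound is asymptotic, and we make no effort to optimize the constants.

The proof has a combinatorial part and an algebraic part. In the first, we take a smallest pattern that occurs a different number of times in the two diagrams. It may be large, but it consists of only $O(\log n)$ paths. Along a path, a tensor network multiplies matrices. The resulting sum over all possible paths is a noncommutative polynomial whose coefficient matrices have rank $O(n^2)$.

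In the second part, we show that such a polynomial cannot vanish on all matrices of dimension $(\log n)^{O(\log\log n)}$. In characteristic two, generic matrices can be presented so that every nonzero polynomial in them has a *scalar* leading term. Hence one space can serve both to evaluate the blocks of a word and to carry information from one block to the next. This squares the degree that we can handle, at the cost of a polylogarithmic factor in the dimension.

**Previous related work.** The closest results are the completeness theorem of Hasegawa, Hofmann and Plotkin [8] and Selinger's simplification and extension of it to dagger compact closed categories [17]. The equation displayed above is due to Paré; see [17]. We use Selinger's reduction to closed diagrams. Our interpretation extends his device of marking boxes by indeterminates.

Counting patterns to determine a finite structure goes back to Lovász [11]. Our bound on the shape of a smallest distinguishing pattern adapts the inclusion–exclusion argument of Lovász [12] and Müller [13] for edge reconstruction.

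On the algebraic side, a nonzero polynomial of degree less than $2d$ does not vanish on $d\times d$ matrices, and this is sharp [2]. Arvind, Joglekar, Mukhopadhyay and Raja [3] showed that dimension logarithmic in the number of monomials also suffices. Our polynomials can have linear degree and exponentially many monomials, so neither bound improves on the linear one. Bogdanov and Wee [4] conjectured that identities of $d\times d$ matrices require branching programs of size exponential in $d$. Theorem 9 is a weaker statement of this kind.

Its proof uses Nisan's rank characterization of branching programs [14], a counting argument in the style of Bollobás [5], and the matrix representations of Weyl algebras in positive characteristic [15]. Passing to terms of least weight is a standard technique in identity testing; see e.g. [1]. Reusing occupied space is the theme of catalytic computation [6], although we need no result from that area.

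## 2 Diagrams and Interpretations

We assume familiarity with the graphical language of monoidal categories [16]. All logarithms are binary, and $[k]=\{1,\dots,k\}$.

**Diagrams and patterns.** A *signature* consists of object symbols and morphism symbols. Each morphism symbol has finite lists of input and output *ports*, typed by object symbols. An equation follows from the axioms of traced symmetric monoidal, compact closed, or dagger compact closed categories iff its two sides have isomorphic diagrams [8, 10, 17]. In the dagger case, $f$ and $f^\dagger$ are distinct symbols.

A *pattern* $H$ consists of a finite set of *boxes*, labelled by morphism symbols, and a set of *wires*. A wire joins an output port of a box to an input port of the same type, possibly on the same box. Every port lies on at most one wire. If every port lies on a wire, then $H$ is a *simple closed diagram*.

A general diagram may also have wires that end on its boundary, and *trivial cycles*, which meet no box. The *size* $|H|$ of a pattern or diagram is its number of boxes plus its number of wires.

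**Values.** Interpret every object symbol by a space with a basis $V$ of $D$ elements. A morphism symbol $f$ is then interpreted by a tensor $T_f$, with one entry for each labelling of the ports of $f$ by elements of $V$. A simple closed diagram $G$ has the value

$$Z_D(G)=\sum_{\varphi\colon \mathrm{wires}(G)\to V}\ \prod_{x\in\mathrm{boxes}(G)}T_{\mathrm{label}(x)}(\varphi|_x),$$

where $\varphi|_x$ is the induced labelling of the ports of $x$. We regard $Z_D(G)$ as an integer polynomial in the tensor entries.

The following reductions are those of [17].

**Lemma 1.** *Suppose that $Z_D(G)\ne Z_D(G')$ for all non-isomorphic simple closed diagrams of size at most $n+2$, over every signature. Then any two non-isomorphic diagrams of size at most $n$ with the same boundary are separated in dimension at most $D$, over every field of characteristic zero. This also holds for compact closed diagrams and, in Hilbert spaces, for dagger compact closed diagrams.*

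*Proof.* Duals are removed by regarding an input of type $A^*$ as an output of type $A$, and conversely. Attach the boundary to two boxes with fresh labels. The resulting closed diagrams are non-isomorphic, and it suffices to separate them.

Suppose that they have $a$ and $b$ trivial cycles of some type $A$, with $a\neq b$. Give $A$ dimension two and all other types dimension one. Let each tensor be $1$ when all its ports carry the first basis vector, and $0$ otherwise. The two values are $2^a$ and $2^b$.

If there is no such type, the trivial cycles contribute a common nonzero factor in dimension $D$, and we delete them. The nonzero polynomial $Z_D(G)-Z_D(G')$ is nonzero at some integer point. In the dagger case, use instead that a nonzero polynomial in complex variables and their conjugates is a nonzero function. ∎

## 3 Basic Properties of Polynomials of Small Width

Let $F$ be a field and $A$ a finite alphabet. We write $F\langle A\rangle$ for the algebra of noncommutative polynomials, and $P(w)$ for the coefficient of a word $w$ in $P$. A homogeneous polynomial of degree $\ell$ is the same thing as an element of $(F^A)^{\otimes\ell}$.

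**Definition 2 (Width).** The *width* of a homogeneous polynomial $P$ of degree $\ell$ is the largest rank of the matrices $(P(uv))_{u\in A^i,\,v\in A^{\ell-i}}$, for $0\le i\le\ell$.

Substituting linear forms for letters does not increase the width. By Nisan's theorem [14], a homogeneous polynomial of degree $\ell\geq1$ has width at most $s$ iff it is a product $M_1\cdots M_\ell$ of matrices of linear forms, each with at most $s$ rows and columns. Here $M_1$ is a row and $M_\ell$ is a column.

**Definition 3 (Detection).** A polynomial $P$ is *detected in dimension $d$* if $P(X)\ne0$ for generic $d\times d$ matrices $X=(X_a)_{a\in A}$, whose entries are independent commuting indeterminates. Otherwise $P$ is an *identity in dimension $d$*.

To show that $P$ is detected, it suffices to find a nonzero value on matrices over any commutative $F$-algebra. Conversely, if $F$ is infinite, a detected polynomial has a nonzero value on matrices over $F$.

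**Example 4.** The standard polynomial $\sum_\sigma\operatorname{sgn}(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(2d)}$ is an identity in dimension $d$ [2]. Its width is less than $4^d$, because a nonzero row indexed by $u$ depends, up to sign, only on the set of letters in $u$. Thus detecting all polynomials of width $s$ requires dimension $\Omega(\log s)$.

For an interval $I\subseteq[\ell]$, let $E_I$ be the span of the polynomials $\sum_{w\in A^I}P(uwv)\,w$. Here $u$ and $v$ range over the words on the positions before and after $I$. In particular, $P\in E_{[\ell]}$.

**Lemma 5.** *If $P$ has width at most $s$, then:*

1. *$\dim E_I\le s^2$, and every element of $E_I$ has width at most $s^2$;*
2. *if $I$ is divided into consecutive intervals $I_1,\dots,I_m$, then $E_I\subseteq E_{I_1}\otimes\dots\otimes E_{I_m}$.*

Next, we evaluate each position separately, at a point of a polynomial family. Only a few different points are needed, whatever the degree of the family. Given commutative polynomials $(\lambda_a)_{a\in A}$ in $p$ variables and a homogeneous $P$ of degree $m$, put

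$$P[z_1,\dots,z_m]=\sum_{a_1,\dots,a_m}P(a_1\cdots a_m)\,\lambda_{a_1}(z_1)\cdots\lambda_{a_m}(z_m).$$

**Proposition 6.** *Let $F$ be infinite and let the $\lambda_a$ be linearly independent over $F$. Let $q\ge1$ and $s\ge2$ be integers. If $P\ne0$ has degree $1\le m\le 2^q$ and width at most $s$, then $P[z_1,\dots,z_m]\ne0$ for some $z_1,\dots,z_m\in F^p$ that take at most $12q^2\log s$ distinct values.*

Both statements are proved in the appendix.

## 4 Detection by Small Matrices

In this section $F$ is an algebraically closed field of characteristic two. In such a field, the commutator of the two off-diagonal $2\times2$ matrix units is the identity matrix. This yields the following lemma, also proved in the appendix.

**Lemma 7 (Scalar Leading Terms).** *Let $d$ be a power of two. Let $B$ be the space of polynomials in $F\langle A\rangle$ of degree at most $\ell$, modulo the identities in dimension $d$. There exist*

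- *a finite tuple of variables $z$ and $d\times d$ matrices $X_a(z)$ over $F[z,t]$, for $a\in A$;*
- *a basis $(b_i)$ of $B$, integers $v_i\ge0$, and linearly independent polynomials $\lambda_i\in F[z]$,*

*such that*

$$b_i(X(z))\equiv t^{v_i}\lambda_i(z)\,I_d\pmod{t^{v_i+1}}.$$

Call a triple $(d,L,s)$ *sufficient* if every nonzero homogeneous polynomial over $F$ of degree at most $L$ and width at most $s$, on any finite alphabet, is detected in dimension $d$. The key step applies this property twice in the same $d$-dimensional space.

**Proposition 8 (Squaring).** *Let $d$ be a power of two, let $L=2^q$ with $q\ge1$, and let $s\ge L^2$. If $(d,L,s^2)$ is sufficient, then so is $(Kd,L^2,s)$ for every integer $K\ge24q^2\log s$.*

*Proof.* Let $P\ne0$ have degree $1\le\ell\le L^2$ and width at most $s$. Put $m=\lceil\ell/L\rceil$, so that $m\le L$. With a new letter $\omega$, define

$$P^{\#}=\sum P(u_1\cdots u_m)\;u_1\,\omega\,u_2\,\omega\cdots\omega\,u_m.$$

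The sum is over tuples of words of total length $\ell$ in which $u_1,\dots,u_{m-1}$ are nonempty. This is the coefficient of $\varepsilon^{m-1}$ after substituting $a(1+\varepsilon\omega)$ for each letter $a$ of $P$. It therefore suffices to detect $P^\#$ in dimension $Kd$.

*The polynomial of blocks.* Take the data of Lemma 7, and write $\bar u$ for the class of $u$ in $B$. Summing over the same tuples, put

$$\Theta=\sum P(u_1\cdots u_m)\;\bar u_1\otimes\dots\otimes\bar u_m\in B^{\otimes m}.$$

Using the basis $(b_i)$, we regard $\Theta$ as a polynomial of degree $m$ whose letters are the indices $i$.

We claim that $\Theta\ne0$. The identities in dimension $d$ form a graded subspace, so $B$ is graded by degree. Divide $[\ell]$ into $m$ nonempty intervals $I_j$ of length at most $L$. By Lemma 5 and the hypothesis, each map $E_{I_j}\to B$ is injective, and hence so is their tensor product. The component of $\Theta$ of multidegree $(|I_1|,\dots,|I_m|)$ is the image of $P$ under this tensor product. This proves the claim.

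Moreover, $\Theta$ has width at most $\ell s\le s^2$. Indeed, cut after the $j$-th factor and group the terms by the length of $u_1\cdots u_j$. There are at most $\ell$ groups. Each is obtained by applying linear maps to the two sides of a cut of $P$, and so has rank at most $s$.

*The terms of least weight.* Give the letter $i$ weight $v_i$, and extend weights additively to words. Let $v$ be the least weight in the support of $\Theta$, and let $\Theta_0\neq0$ be the part of weight $v$. At any cut, the matrix

$$\bigl(t^{\mathrm{wt}(u)+\mathrm{wt}(u')-v}\,\Theta(uu')\bigr)_{u,u'}$$

has polynomial entries and rank at most $s^2$ over $F(t)$. Setting $t=0$ shows that $\Theta_0$ has width at most $s^2$.

By Proposition 6, there are points $z_1,\dots,z_K$ such that $\Theta_0[z_{c_1},\dots,z_{c_m}]\ne0$ for some $c_1,\dots,c_m\in[K]$. Consequently the substitution

$$i\longmapsto\sum_{c\in[K]}\lambda_i(z_c)\,y_c$$

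turns $\Theta_0$ into a nonzero polynomial $R$ in new letters $y_1,\dots,y_K$. It has degree at most $L$ and width at most $s^2$. By the hypothesis again, $R(Y_1,\dots,Y_K)\ne0$ for some $d\times d$ matrices $Y_c$ over $F$.

*The matrices.* Let $\widetilde X_a$ be block diagonal with blocks $X_a(z_1),\dots,X_a(z_K)$. Let $U$ be the block row $(Y_1\ \cdots\ Y_K)$, and let $J$ be the block column of $K$ identity matrices. Lemma 7 gives

$$U\,b_i(\widetilde X)\,J\equiv t^{v_i}\sum_c\lambda_i(z_c)\,Y_c\pmod{t^{v_i+1}}.$$

Evaluate $P^\#$ at $a\mapsto\widetilde X_a$ and $\omega\mapsto JU$. Since $\widetilde X$ is a direct sum of $d$-dimensional tuples, evaluation at $\widetilde X$ factors through $B$. Thus

$$U\,P^\#(\widetilde X,JU)\,J=\sum_{i_1,\dots,i_m}\Theta(i_1\cdots i_m)\,\bigl(Ub_{i_1}(\widetilde X)J\bigr)\cdots\bigl(Ub_{i_m}(\widetilde X)J\bigr).$$

The coefficient of $t^v$ on the right is $R(Y_1,\dots,Y_K)\ne0$. ∎

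**Theorem 9.** *For every integer $N\ge4$ there is an integer*

$$d(N)\le4\,(96\log^3N)^{\lceil\log\log N\rceil}$$

*such that every nonzero homogeneous polynomial over $\mathbb Q$ of degree and width at most $N$ is detected in dimension $d(N)$.*

*Proof.* Put $h=\lceil\log\log N\rceil$, so that $\log N\le2^h\le2\log N$. Let $K$ be the least power of two with $K\ge48\log^3N$. For $0\le j\le h$, put

$$L_j=2^{2^j},\qquad s_j=N^{2^{h-j+1}}.$$

We show by induction that $(4K^j,L_j,s_j)$ is sufficient.

For $j=0$, take a word $a_1\cdots a_\ell$ in the support, where $\ell\le2$. Substitute for each letter $a$ the sum of the matrix units at the positions $(i,i+1)$ with $a_i=a$. The entry $(1,\ell+1)$ of the value is the coefficient of this word.

For $j<h$ we have $s_j=s_{j+1}^2$ and $s_{j+1}\ge N^2\ge L_j^2$. Also,

$$24\,(2^j)^2\log s_{j+1}=24\cdot2^{h+j}\log N\le48\log^3N\le K.$$

So Proposition 8 gives the induction step. Since $L_h\ge N$ and $s_h\ge N$, the assertion holds over $F$ with $d(N)=4K^h$.

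Finally, scale a rational polynomial so that its coefficients are integers with greatest common divisor one. Its reduction modulo two is nonzero, and reduction does not increase ranks. Its value on generic matrices is therefore nonzero modulo two, and hence nonzero. ∎

## 5 Smallest Distinguishing Patterns

Fix non-isomorphic simple closed diagrams $G$ and $G'$ of size at most $n$.

A *homomorphism* of patterns is a map of boxes that preserves labels and sends wires to wires, respecting ports. An *embedding* is an injective homomorphism. We write $\hom(H,G)$ and $\operatorname{emb}(H,G)$ for their numbers, and put

$$\delta(H)=\operatorname{emb}(H,G)-\operatorname{emb}(H,G').$$

If both $\delta(G)$ and $\delta(G')$ were zero, each diagram would embed in the other, and they would be isomorphic. Hence there is a least size $m$ of a pattern with $\delta\ne0$, and $m\le n$.

**Definition 10 (Critical Patterns).** A pattern $H$ is *critical* if $|H|=m$ and $\delta(H)\ne0$.

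**Lemma 11.** *If $|H|\le m$, then $\delta(H)=\hom(H,G)-\hom(H,G')$. Every critical pattern is connected.*

*Proof.* Classifying homomorphisms by their kernels gives $\hom(H,G)=\sum_\theta\operatorname{emb}(H/\theta,G)$. Here $\theta$ ranges over the label-respecting equivalence relations on boxes whose quotient is a pattern. Proper quotients have smaller size, which proves the first assertion.

If $H$ is disconnected, its homomorphism count is the product of the counts of its components. These components have size less than $m$, so $\delta(H)=0$. ∎

The *degree* of a box is its number of wired ports. Let $H$ be a connected pattern with at least one wire, and choose a box $o$. Call $o$ and all boxes of degree other than two *corners*. The wires of $H$ then decompose into *arcs*: paths between corners, possibly from a corner to itself, whose interior boxes are not corners. Arcs need not follow the direction of the wires.

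**Proposition 12.** *A critical pattern with at least one wire has at most $3\log(2n)$ arcs.*

*Proof.* Let $H$ be such a pattern. Call the boxes of degree one other than $o$ *leaves*, and let $l$ be their number. Deleting them and their wires leaves a connected pattern. Choose a spanning tree $S$ of it, and let $r$ be the number of its wires outside $S$.

Thus $H$ arises from $S$ by adding $r+l$ items, each a wire or a leaf with its wire. For a set $I$ of items, let $H_I$ be $S$ with these items added. A homomorphism from $S$ to $G$ extends to $H_I$ in at most one way, and it extends iff it extends to each item of $I$ separately.

Let $N_G(J)$ count the homomorphisms $S\to G$ that extend to exactly the items in $J$. Then

$$\hom(H_I,G)=\sum_{J\supseteq I}N_G(J),$$

and likewise for $G'$. By Lemma 11, the two homomorphism counts agree unless $H_I=H$. Möbius inversion therefore gives, for every $J$,

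$$N_G(J)-N_{G'}(J)=\pm\,\delta(H)\ne0.$$

Hence $2^{r+l}\le\hom(S,G)+\hom(S,G')$. A homomorphism from a connected pattern is determined by the image of one box, so $2^{r+l}\le2n$.

Suppose that there are $\kappa$ corners and $e$ arcs. The cycle rank of $H$ is $r$, so $e=\kappa-1+r$. Summing the degrees of the corners other than $o$ gives $2e\ge l+3(\kappa-1-l)$. It follows that $\kappa-1\le2r+2l$, and thus

$$e\le3r+2l\le3\log(2n).\qquad∎$$

## 6 The Separating Interpretation

If a critical pattern has no wires, it is a single box. Then some symbol occurs a different number of times in $G$ and $G'$, and $Z_D(G)\ne Z_D(G')$ for every $D\geq1$, by comparing degrees.

We may thus fix a critical pattern $H_0$ with corners $1,\dots,\kappa$ and arcs $1,\dots,e$, where $e\ge1$. Orient each arc arbitrarily. Arc $j$ starts at a port $\mathrm{st}_j$ of a corner, passes through $\ell_j\le n$ interior boxes, and ends at a port $\mathrm{en}_j$ of a corner.

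Let $A$ be the alphabet of triples $(f,p,p')$, where $f$ occurs in $G$ or $G'$ and $p\ne p'$ are ports of $f$. Such a letter describes a box that is entered at $p$ and left at $p'$. For $\mathbf w=(w_1,\dots,w_e)$ with $w_j\in A^{\ell_j}$, let $H(\mathbf w)$ be obtained from $H_0$ by replacing the interior of each arc $j$ with the boxes described by $w_j$.

If this joins incompatible ports, we take all counts for $H(\mathbf w)$ to be zero. Otherwise $H(\mathbf w)$ is a connected pattern of size $m$. We have $H_0=H(\mathbf w^0)$ for some $\mathbf w^0$.

Put $d=d(16n^2)$. For matrices $(X_a)_{a\in A}$ and a word $w$, write $X_w$ for the corresponding product.

**Lemma 13.** *There are rational $d\times d$ matrices $X^j_a$ and indices $\alpha_j,\beta_j\in[d]$, for $j\in[e]$ and $a\in A$, such that*

$$\sum_{\mathbf w}\delta(H(\mathbf w))\prod_{j=1}^eX^j_{w_j}[\alpha_j,\beta_j]\ne0.\tag{1}$$

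*Proof.* Let $\Pi$ be the set of ports in the disjoint union of $G$ and $G'$, so that $|\Pi|\le4n$. For $x\in\Pi$, let $\hat x$ be the port wired to $x$.

For $a=(f,p,p')$, define a $\Pi\times\Pi$ matrix $\pi(a)$ as follows. Its entry $(x,y)$ is $1$ if $x$ is port $p$ of a box labelled $f$ and $\hat y$ is port $p'$ of the same box. All other entries are $0$. Extend $\pi$ multiplicatively to words. Then

$$\hom(H(\mathbf w),G)=\sum_g\prod_j\pi(w_j)\bigl[\widehat{g(\mathrm{st}_j)},\,g(\mathrm{en}_j)\bigr],$$

where $g$ ranges over the label-preserving maps from the corners to the boxes of $G$. The same holds for $G'$. By Lemma 11, there is thus a rational multilinear form $\Phi$ with

$$\delta(H(\mathbf w))=\Phi(\pi(w_1),\dots,\pi(w_e)).$$

This form is nonzero at $(\pi(w^0_1),\dots,\pi(w^0_e))$. We replace its arguments one at a time, keeping the value nonzero.

At step $j$, fixing the other arguments gives a rational linear form $\phi$ with $\phi(\pi(w^0_j))\ne0$. The polynomial $\sum_{w\in A^{\ell_j}}\phi(\pi(w))\,w$ is therefore nonzero. Its width is at most $|\Pi|^2\le16n^2$, since the row indexed by $u$ depends linearly on $\pi(u)$.

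By Theorem 9, some entry $(\alpha_j,\beta_j)$ of its value at some rational tuple $X^j$ is nonzero. Replace the $j$-th argument by

$$\sum_{w\in A^{\ell_j}}X^j_w[\alpha_j,\beta_j]\,\pi(w).$$

After $e$ steps, multilinearity gives (1). ∎

**Proposition 14.** *$Z_D(G)\ne Z_D(G')$ for every $D\ge1+2ed$.*

*Proof.* Tensors can be padded with zeros, so it suffices to use the basis

$$V=\{0\}\cup\bigl([e]\times\{+,-\}\times[d]\bigr).$$

An output port labelled $(j,+,\alpha)$ and an input port labelled $(j,-,\alpha)$ are said to *emit* $(j,\alpha)$. With the opposite signs, they *receive* $(j,\alpha)$. Thus a wire with a nonzero label has one emitting end and one receiving end.

Take indeterminates $y_1,\dots,y_\kappa$ and $t_1,\dots,t_e$. Define each entry of $T_f$ as the sum of those of the following terms that apply to it.

1. The term $1$, if all ports are labelled $0$.
2. The term $t_j\,X^j_{(f,p,p')}[\alpha,\beta]$, if $p$ receives $(j,\alpha)$, $p'$ emits $(j,\beta)$, and all other ports are labelled $0$.
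3. The term $y_i$, if corner $i$ has label $f$, each of its ports $\mathrm{st}_j$ emits $(j,\alpha_j)$, each of its ports $\mathrm{en}_j$ receives $(j,\beta_j)$, and all other ports are labelled $0$.

We compare the coefficients of $y_1\cdots y_\kappa\,t_1^{\ell_1}\cdots t_e^{\ell_e}$ in the values of $G$ and $G'$.

A contribution to this coefficient consists of a labelling of the wires and a choice of a term at every box. Its *support* is the subpattern formed by the wires with nonzero labels and their incident boxes. These are exactly the boxes at which a term of kind 2 or 3 is chosen. The support therefore has $\kappa+\sum_j\ell_j$ boxes. By counting emitting ports, it has $e+\sum_j\ell_j$ wires. So its size is $m$.

The total contribution with a given support depends only on the isomorphism type $H$ of that support. The number of subpatterns of $G$ of this type is $\operatorname{emb}(H,G)/|\operatorname{Aut}H|$. By Lemma 11, disconnected supports thus contribute equally to the two coefficients.

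In any contribution, the wires whose label begins with $j$ form a path from $\mathrm{st}_j$ to $\mathrm{en}_j$, possibly together with cycles through boxes of kind 2. Each such cycle is a component of the support that contains no corner. Hence the support is connected iff there are no such cycles.

A contribution with connected support therefore consists precisely of a tuple $\mathbf w$, an embedding of $H(\mathbf w)$, and a sequence of indices along each arc $j$ from $\alpha_j$ to $\beta_j$. Summing over these indices multiplies the matrices. The connected supports in $G$ thus contribute

$$\sum_{\mathbf w}\operatorname{emb}(H(\mathbf w),G)\prod_jX^j_{w_j}[\alpha_j,\beta_j].$$

The difference of the two coefficients is the nonzero number (1). ∎

We can now prove the main result.

**Theorem 15.** *Let*

$$D(n)=1+\lfloor6\log(2n+4)\rfloor\cdot d\bigl(16(n+2)^2\bigr)=(\log n)^{O(\log\log n)}.$$

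*Consider a well-typed equation, over any signature, whose two sides have diagrams of size at most $n$.*

1. *Let $k$ be a field of characteristic zero. An equation in the language of traced symmetric monoidal, or compact closed, categories follows from the respective axioms iff it holds whenever the object symbols are interpreted by $k$-vector spaces of dimension at most $D(n)$.*
2. *An equation in the language of dagger compact closed categories follows from the axioms iff it holds whenever the object symbols are interpreted by Hilbert spaces of dimension at most $D(n)$.*

*Proof.* Derivable equations hold by soundness. For the converse, apply Propositions 12 and 14 to diagrams of size at most $n+2$, and then apply Lemma 1. The growth rate of $D$ follows from Theorem 9. ∎

**Example 16 (Tuples of Permutations).** Let $f$ have $r$ inputs and $r$ outputs. A tuple $(\sigma_1,\dots,\sigma_r)$ of permutations of $[n]$ defines a diagram with $n$ boxes, in which output $i$ of box $x$ is wired to input $i$ of box $\sigma_i(x)$. Its value is the usual invariant of an $r$-partite operator under local changes of basis [7]. Two tuples give isomorphic diagrams iff they are simultaneously conjugate. By Theorem 15, non-conjugate tuples give distinct invariants already in local dimension $D((r+1)n)$.

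**Example 17 (Positive Characteristic).** In characteristic $p$, the equation $\operatorname{tr}(f^p)=\operatorname{tr}(f)^p$ holds in every dimension, so the assumption on $k$ is necessary. This does not conflict with our use of characteristic two. In Theorem 9 we remove the common divisor of the coefficients before reducing them.

## 7 Conclusions and Further Work

Distinct string diagrams can be separated with far fewer basis vectors than they have wires. Only logarithmically many paths must be told apart, and each of them can be read with small matrices.

The factor $(\log n)^{O(\log\log n)}$ comes entirely from Theorem 9. If the conjecture of Bogdanov and Wee holds over $\mathbb Q$, so that dimension $O(\log N)$ suffices there, then Sections 5 and 6 give $D(n)=O(\log^2n)$ without change. By Example 4, no improvement of Theorem 9 alone can give a constant. Whether a fixed dimension is complete remains open. Our interpretation uses only the smallest patterns on which two diagrams differ, and a next step would be to extract information from larger ones.

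## References

1. M. Agrawal, R. Gurjar, A. Korwar, N. Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. *SIAM J. Comput.* 44, 2015.
2. S. A. Amitsur, J. Levitzki. Minimal identities for algebras. *Proc. Amer. Math. Soc.* 1, 1950.
3. V. Arvind, P. S. Joglekar, P. Mukhopadhyay, S. Raja. Randomized polynomial-time identity testing for noncommutative circuits. *Theory of Computing* 15, 2019.
4. A. Bogdanov, H. Wee. More on noncommutative polynomial identity testing. *Proc. CCC*, 2005.
5. B. Bollobás. On generalized graphs. *Acta Math. Acad. Sci. Hungar.* 16, 1965.
6. H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. *Proc. STOC*, 2014.
7. J. Biamonte, V. Bergholm, M. Lanzagorta. Tensor network methods for invariant theory. arXiv:1209.0631.
8. M. Hasegawa, M. Hofmann, G. Plotkin. Finite dimensional vector spaces are complete for traced symmetric monoidal categories. In *Pillars of Computer Science*, LNCS 4800, 367–385, 2008.
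9. A. Joyal, R. Street, D. Verity. Traced monoidal categories. *Math. Proc. Cambridge Philos. Soc.* 119, 1996.
10. G. M. Kelly, M. L. Laplaza. Coherence for compact closed categories. *J. Pure Appl. Algebra* 19, 1980.
11. L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
12. L. Lovász. A note on the line reconstruction problem. *J. Combin. Theory Ser. B* 13, 1972.
13. V. Müller. The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges. *J. Combin. Theory Ser. B* 22, 1977.
14. N. Nisan. Lower bounds for non-commutative computation. *Proc. STOC*, 1991.
15. P. Revoy. Algèbres de Weyl en caractéristique $p$. *C. R. Acad. Sci. Paris* 276, 1973.
16. P. Selinger. A survey of graphical languages for monoidal categories. In *New Structures for Physics*, Springer, 2011.
17. P. Selinger. Finite dimensional Hilbert spaces are complete for dagger compact closed categories. *Logical Methods in Computer Science* 8(3:06), 2012.

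## A Appendix: Deferred Proofs

### A.1 Proof of Lemma 5

Write $P=M_1\cdots M_\ell$ by Nisan's theorem. Then $E_I$ is contained in the span of the at most $s^2$ entries of $\prod_{i\in I}M_i$. Grouping a linear combination of these entries by rows expresses it as a sum of at most $s$ polynomials of width at most $s$. This proves the first clause.

For the second clause, it suffices by induction to take $m=2$. Let $g\in E_I$. Fixing its letters on $I_2$ gives an element of $E_{I_1}$, and fixing its letters on $I_1$ gives an element of $E_{I_2}$. Hence $g$ lies in

$$\bigl(E_{I_1}\otimes F^{A^{I_2}}\bigr)\cap\bigl(F^{A^{I_1}}\otimes E_{I_2}\bigr)=E_{I_1}\otimes E_{I_2}.\qquad∎$$

### A.2 Proof of Proposition 6

Let $\zeta_1,\zeta_2,\dots$ be disjoint $p$-tuples of indeterminates. Put $F_h=F(\zeta_1,\dots,\zeta_h)$ and $F_\infty=\bigcup_hF_h$.

A *colouring* of an interval $I$ is a map $c$ from $I$ to the positive integers. It defines an $F_\infty$-linear form on $E_I\otimes F_\infty$ by

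$$\operatorname{ev}_c(g)=g[(\zeta_{c(i)})_{i\in I}].$$

A permutation $\sigma$ of the colours acts on $F_\infty$, and $\operatorname{ev}_{\sigma c}(\sigma g)=\sigma(\operatorname{ev}_c(g))$.

Call $I$ *$k$-good* if every nonzero $g\in E_I$ has $\operatorname{ev}_c(g)\ne0$ for some $c$ with at most $k$ colours. Singletons are $1$-good, because the $\lambda_a$ are linearly independent.

**Lemma 18.** *Let $I$ be $k$-good and let $h\ge(1+1/q)k$. For every nonzero $g\in E_I\otimes F_h$, there is a colouring $c$ with $\operatorname{ev}_c(g)\ne0$ that uses at most $2q\log s$ colours outside $[h]$.*

*Proof.* Write $g=\sum_i\theta_ig_i$, where the $\theta_i\in F_h$ are linearly independent over $F$, the $g_i$ lie in $E_I$, and $g_1\ne0$. Choose a colouring with at most $k$ colours that is nonzero on $g_1$, and rename its colours to lie outside $[h]$. It is then nonzero on $g$, since the $\theta_i$ remain independent over $F[\zeta_{h+1},\zeta_{h+2},\dots]$.

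Among all colourings with at most $k$ colours that are nonzero on $g$, choose $c$ with the least number $r$ of colours outside $[h]$. We may assume that these colours are $h+1,\dots,h+r$.

For each $r$-element subset $J\subseteq[h+r]$, choose a permutation $\sigma_J$ of $[h+r]$ that maps $\{h+1,\dots,h+r\}$ onto $J$. Put $g_J=\sigma_Jg$ and $c_J=\sigma_Jc$. Then $\operatorname{ev}_{c_J}(g_J)\ne0$.

The colouring $\sigma_{J'}^{-1}c_J$ uses at most $k$ colours, of which exactly $|J'\cap\operatorname{im}c_J|$ lie outside $[h]$. By minimality of $r$,

$$\operatorname{ev}_{c_J}(g_{J'})=0\qquad\text{unless }J'\subseteq\operatorname{im}c_J.$$

Now choose $J_1,J_2,\dots$ greedily. After choosing $J_a$, discard the at most $\binom kr$ subsets contained in $\operatorname{im}c_{J_a}$, which include $J_a$ itself. This yields at least $\binom{h+r}r/\binom kr$ sets.

The matrix with entries $\operatorname{ev}_{c_{J_a}}(g_{J_b})$ is triangular with nonzero diagonal. So the $g_{J_b}$ are linearly independent in $E_I\otimes F_\infty$. By Lemma 5,

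$$s^2\ge\binom{h+r}r\Big/\binom kr\ge(h/k)^r\ge(1+1/q)^r\ge2^{r/q}.$$

Thus $r\le2q\log s$. ∎

We return to the proposition. Suppose that $I$ consists of two consecutive $k$-good intervals $I_1$ and $I_2$, and put $h=\lceil(1+1/q)k\rceil$.

By Lemma 5, a nonzero $g\in E_I$ can be written as $\sum_ig_i'\otimes g_i''$, with $g_i'\in E_{I_1}$, $g'_1\ne0$, and linearly independent $g_i''\in E_{I_2}$. Choose a colouring $c_1\colon I_1\to[h]$ that is nonzero on $g_1'$. Then

$$\sum_i\operatorname{ev}_{c_1}(g_i')\,g_i''$$

is a nonzero element of $E_{I_2}\otimes F_h$. Lemma 18 supplies a colouring $c_2$ of $I_2$ for it, and the concatenation of $c_1$ and $c_2$ is nonzero on $g$. Hence $I$ is $(h+\lfloor2q\log s\rfloor)$-good.

By induction, every interval of length at most $2^j$ is $k_j$-good, where $k_0=1$ and

$$k_{j+1}\le(1+1/q)\,k_j+1+2q\log s.$$

Since $(1+1/q)^q<3$, we obtain

$$k_q\le3\,(1+q+2q^2\log s)\le12q^2\log s.$$

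Apply this to $P\in E_{[m]}$. Since $F$ is infinite, the $\zeta_i$ can be specialized to points of $F^p$ at which the value remains nonzero. ∎

### A.3 Proof of Lemma 7

Let $d=2^r$, and identify $F^d$ with $(F^2)^{\otimes r}$. For $j\in[r]$, let $\gamma_{2j-1}$ and $\gamma_{2j}$ act on the $j$-th factor by

$$\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0\\1&0\end{pmatrix},$$

respectively. In characteristic two their commutator is $I_d$, and matrices acting on different factors commute. The ordered products $\gamma^\epsilon=\gamma_1^{\epsilon_1}\cdots\gamma_{2r}^{\epsilon_{2r}}$, for $\epsilon\in\{0,1\}^{2r}$, form a basis of the $d\times d$ matrices.

Take indeterminates $x_i$, $y_{a,\epsilon}$ and $t$, and put

$$\xi_i=x_iI_d+t\gamma_i,\qquad X_a=\sum_{\epsilon\in\{0,1\}^{2r}}y_{a,\epsilon}\,\xi^\epsilon.$$

The transition from the $\gamma^\epsilon$ to the $\xi^\epsilon$ is triangular, with powers of $t$ on the diagonal. So the $\xi^\epsilon$ form a basis over $F(x,t)$. The $X_a$ are therefore generic matrices up to an invertible linear change of variables, and $b\mapsto b(X)$ is well defined and injective on $B$.

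Every commutator $\xi_i\xi_j-\xi_j\xi_i$ is $0$ or $t^2I_d$. For nonzero $b\in B$, reordering factors thus gives a finite sum

$$b(X)=\sum_{\nu\in\mathbb N^{2r}}c_\nu(y,t)\,\xi^\nu.$$

The polynomials $c_\nu$ do not involve $x$, and they are not all zero. Let $t^v$ be the largest power of $t$ that divides all of them. Since $\xi^\nu\equiv x^\nu I_d\pmod t$, we have

$$b(X)\equiv t^v\chi\,I_d\pmod{t^{v+1}},\qquad\chi=\sum_\nu(c_\nu/t^v)(y,0)\,x^\nu\ne0.$$

Let $B_v$ consist of the $b$ such that $t^v$ divides $b(X)$. These subspaces decrease from $B_0=B$, and they vanish for large $v$ because $B$ is finite-dimensional. By the congruence just proved, taking the coefficient of $t^v$ defines an injective linear map $B_v/B_{v+1}\to F[x,y]$.

Lift bases of these quotients to a basis $(b_i)$ of $B$, with orders $v_i$ and leading coefficients $\chi_i$. The $\chi_i$ that belong to any one order are linearly independent.

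Finally, replace $t$ by $\tau t$ in the matrices $X_a$, where $\tau$ is a new variable, and put $z=(x,y,\tau)$. The polynomials $\lambda_i=\tau^{v_i}\chi_i$ are linearly independent and satisfy the required congruence. ∎
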